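\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks
\def\R{\mathbb R}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}
\def\p{\partial}
\def\eps{\epsilon}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cD{\mathcal D}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cN{\mathcal N}
\def\cU{\mathcal U}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[The Benjamin--Ono equation with rotation]{Global well-posedness below $L^2$ for internal waves in a deep rotating fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Benjamin--Ono and intermediate long wave equations on the real line in the presence of the Coriolis term $\gamma\p_x^{-1}u$. We prove that they are globally well-posed in $H^s(\R)$ for every $s>-\frac14$, for both signs of $\gamma$, and with no condition on the low frequencies of the data. Our starting point is an observation of Erdo\u{g}an and Tzirakis on the Ostrovsky equation: rotation removes the singularity of the normal form transformation at zero frequency. In a deep fluid this transformation loses derivatives, so we exponentiate it and join it to Tao's gauge. The result is a Schr\"odinger equation with a slowly varying drift and a smoothing cubic nonlinearity.
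\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for long internal waves in a deep stratified fluid under the influence of rotation, \cite{gr}, \cite{gs}. Our aim is to construct the global flow for arbitrary real data in $L^2(\R)$ and in a range of Sobolev spaces of negative index. The equation is
\be\label{eq}
\left\{\begin{array}{l}
u_t+\cH u_{xx}+\cK u_x+\gamma\p_x^{-1}u+\p_x(u^2)=0,\quad x,t\in\R,\\
u(0,x)=f(x).
\end{array}\right.
\ee
Here $\gamma\neq0$, and $\cH$, $\p_x^{-1}$, $\cK$ are the Fourier multipliers with symbols $-i\,{\rm sign}\,\xi$, $(i\xi)^{-1}$, $k(\xi)$. We assume that $k$ is real and even, and that $|k(\xi)|\les\la\xi\ra^{-2}$. When $k=0$, \eqref{eq} is the rotation-modified Benjamin--Ono equation. When $k(\xi)=\xi\coth(d\xi)-|\xi|$, it is the rotation-modified intermediate long wave equation of depth $d$, written in a moving frame. The opposite sign of dispersion is reached by the reflection $u\mapsto-u(t,-x)$, which reverses the sign of $\gamma$.

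Without rotation the theory is well developed. The Benjamin--Ono equation cannot be solved by Picard iteration in any $H^s(\R)$, \cite{mst}. Tao's gauge transformation \cite{tao} led to well-posedness in $H^1$, and then in $L^2$, \cite{ik}; see also \cite{mp}, \cite{it}. The range $s>-\frac12$ was reached by means of complete integrability, in \cite{gkt} on the circle and in \cite{klv} on the line. The intermediate long wave equation has been treated as a smoothing perturbation of this equation: see \cite{is} for well-posedness in $L^2(\R)$, \cite{cflop} for a priori bounds below $L^2$, and \cite{gl} for well-posedness below $L^2$ on the circle.

The Coriolis term is not a perturbation of that kind, since it is unbounded on every $H^s(\R)$. No Lax pair is known for \eqref{eq}, and Tao's gauge $\exp(i\p_x^{-1}u)$ produces the singular potential $\gamma\p_x^{-2}u$. Linares and Milan\'es \cite{lm} proved local well-posedness for $s>\frac32$ under a condition on $\p_x^{-1}f$. More recently, Freire and Santos \cite{fs} developed a well-posedness theory for both models at lower regularity. As far as we know, the existing results require positive regularity and a low frequency condition, and even local well-posedness in $L^2$ was open. Our main result is the following.

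\begin{theorem}\label{main}
Let $\gamma\ne0$ and $s>-\frac14$. The solutions of \eqref{eq} with real data in $H^\infty(\R)$ are global. For every $T>0$, the map $f\mapsto u$ has a unique continuous extension
$$H^s(\R;\R)\to C([-T,T];H^s(\R;\R)),$$
and this extension is bounded on bounded sets. The solutions so obtained belong to $L^2_{loc}(\R^2)$ and satisfy $\p_x(u_t+\cH u_{xx}+\cK u_x+\p_x(u^2))+\gamma u=0$ in the sense of distributions.
\end{theorem}

As in \cite{ik} and \cite{klv}, uniqueness is understood among limits of smooth solutions. We do not know whether the theorem holds for $-\frac12<s\le-\frac14$.

The main idea comes from the work of Erdo\u{g}an and Tzirakis \cite{et} on nonlinear smoothing for the Ostrovsky equation. They noticed that rotation keeps the resonance function of a low--high interaction away from zero, so that differentiation by parts \cite{bit} can be used on the line. For \eqref{eq} and $|\mu|\les1\ll\xi$, this function is, up to bounded terms,
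\be\label{Omega}
\Omega(\xi,\mu)=(\xi+\mu)^2-\xi^2+\frac\gamma\mu=\frac{(2\xi+\mu)\mu^2+\gamma}{\mu}.
\ee
For $\gamma=1$ and $\xi=N$, the normal form multiplier $2\xi/\Omega$ is therefore essentially
\be\label{kernel}
\frac{2N\mu}{1+2N\mu^2}.
\ee
As in \cite{et}, it is regular at $\mu=0$. However, the dispersion is now weaker, and the maximum of \eqref{kernel} is of order $N^{1/2}$. We cannot subtract the corresponding quadratic term, and we use it as a \emph{phase} instead. For $|\mu|\gg N^{-1/2}$ this phase agrees with Tao's. What remains of the low--high interaction is a first order operator whose symbol has bounded second derivatives at frequency $N$. This last property holds for both signs of $\gamma$, and it is enough for Strichartz and bilinear estimates on a time interval independent of $N$. The lower bound for \eqref{Omega} is used a second time to control the exchange between long and short waves, whose group velocities can coincide when $\gamma>0$.

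The frequencies above $1$ are treated by an exact version of the combination of gauge and normal form used by Ifrim and Tataru \cite{it}. As in \cite{ik}, we then compare solutions whose data have the same low frequency part. For $s\ge0$, the $L^2$ conservation law makes the solutions global, and integrability plays no role. For $s<0$, we show that a conserved quantity of the Benjamin--Ono equation is almost conserved. This device was used in \cite{cflop}. Here the longest waves have to be split off first.

Section 2 fixes the notation and contains a commutator lemma. In Section 3 we transform the equation and prove the local estimates. Section 4 contains the global bounds and the proof of Theorem~\ref{main}. The linear estimates are proved in the Appendix.

\section{Notation}

We write $D=-i\p_x$ and $\tau_yf=f(\cdot-y)$. The linear propagator of \eqref{eq} is $e^{-it\omega(D)}$, where $\omega(\xi)=\xi|\xi|+\xi k(\xi)-\gamma/\xi$. A \emph{smooth solution} is a real solution of the Duhamel equation in $C_tH^\infty_x$. The propagator is unitary and commutes with derivatives, so the classical energy method applies. Smooth solutions exist on a time interval depending on $\|f\|_{H^2}$, are unique, depend smoothly on $f\in H^\infty$, conserve the $L^2$ norm, and satisfy
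\be\label{energy}
\|u(t)\|_{H^n}\le\|f\|_{H^n}\exp\big(C_n\|u_x\|_{L^1_{[0,t]}L^\infty_x}\big).
\ee
Since $u(-t,-x)$ is also a solution, we consider only $t\geq0$. The scaling
\be\label{scaling}
u\mapsto\lambda^{-1}u(\lambda^{-2}t,\lambda^{-1}x),\qquad\gamma\mapsto\lambda^{-3}\gamma,\qquad k(\xi)\mapsto\lambda^{-1}k(\lambda\xi)
\ee
allows us to assume that $|\gamma|\le1$ and $|k(\xi)|\le\la\xi\ra^{-2}$. \emph{All constants below are uniform in such $\gamma$ and $k$.}

The letters $H,K,L,M,N$ denote dyadic numbers $\ge1$, and $N_0=2^{10}$. Let $0\le\chi\le1$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $P_{\le N}=\chi(D/N)$, $P_1=P_{\le1}$, $P_N=P_{\le N}-P_{\le N/2}$ for $N\geq 2$, and $\widetilde P_N=\sum_{N/4\le M\le4N}P_M$. The projections on positive and negative frequencies are $P_\pm$, and $f_\pm=P_\pm f$, $P_N^\pm=P_\pm P_N$.

A \emph{cutoff at frequency $N$} is an operator $p(D/N)$ with $p$ in a fixed bounded subset of $C_c^\infty(\R)$. It is \emph{positive} if $p$ is supported in $[\frac1{64},64]$. We fix a self-adjoint positive cutoff $Q_N$ whose symbol equals $1$ on $[N/8,8N]$ and is supported in $[N/16,16N]$. The spectrum of a function is the support of its Fourier transform in $x$.

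Space-time norms are taken on $[0,T]\times\R$, with $T\le1$ unless stated otherwise. We write $L^p=L^p_{t,x}$, and $\|\cdot\|_p$ is the norm in $x$ alone. Let $E=L^\infty_tL^2_x\cap L^6$, which embeds in $L^p$ for $2\le p\le6$. We set
\begin{gather*}
\|f\|_{B^\rho}=\sup_NN^\rho\|P_Nf\|_2,\qquad\|f\|_{E^\rho}=\sup_NN^\rho\|P_Nf\|_E,\\
\|f\|_{L^2_{ul}}=\sup_{j\in\mathbb Z}\|f\|_{L^2([0,T]\times[j,j+1])}.
\end{gather*}

Let $\cU(t)$ be the unitary propagator of a linear equation $\cL z=0$. For continuous $z:[0,T]\to L^2_x$, define
$$\|z\|_{V^2}=\|z(0)\|_2+\sup_{t_0<\dots<t_n}\Big(\sum_i\|\cU(t_{i+1})^{-1}z(t_{i+1})-\cU(t_i)^{-1}z(t_i)\|_2^2\Big)^{1/2}.$$
A \emph{$q$-atom} is a finite sum $\sum_i1_{I_i}(t)\,\cU(t)f_i$, with disjoint intervals $I_i$ and $\sum_i\|f_i\|_2^q\le1$. Every $2$-atom is a $q$-atom for $q>2$. Duhamel's formula and duality give
\be\label{dual}
\|z\|_{V^2}\le\|z(0)\|_2+\sup_{\zeta\ 2\text{-atom}}\Big|\iint\cL z\ \bar\zeta\,dxdt\Big|.
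\ee
We also use the embedding $V^2\subset U^q$ for $q>2$, \cite{kt}, \cite{hhk}: every such $z$ is a sum $\sum c_nz_n$ of $q$-atoms with $\sum|c_n|\le C_q\|z\|_{V^2}$.

Our gauge factors will belong to the algebra $\cM$ with norm
$$\|G\|_{\cM}=\|G\|_{L^\infty}+\sup_{0<|y|\le1}\Big(\frac{\|\tau_yG-G\|_{L^\infty}}{|y|^{1/4}}+\frac{\|\tau_yG-G\|_{L^4\cap L^6}}{|y|^{3/4}}\Big).$$
By Bernstein's inequality, $E^{\rho+1}\subset\cM$ for $\rho>-\frac14$. Also $\|e^{iF}\|_\cM\le1+\|F\|_\cM$ for real $F$. The following lemma moves these factors across frequency cutoffs.

\begin{lemma}\label{comm}
Let $|\rho|\le\frac14-\delta$ with $\delta>0$, let $\|G\|_\cM\le1$ and $\|f\|_{E^\rho}\le1$, and let $P$ be a cutoff at frequency $N$. Then
$$\|[G,P]f\|_{L^2\cap L^3}\les N^{-\rho-\frac12},\qquad\|[G,P]f\|_E\les N^{-\rho-\frac\delta2}.$$
In particular $\|Gf\|_{E^\rho}\les1$. At a fixed time, $\|Gf\|_{B^\rho}\les\|G\|_{C^{1/4}}\|f\|_{B^\rho}$.
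\end{lemma}

\begin{proof}
Let $f_0=P_{\le CN}f$ with $C$ large. Then $\|f_0\|_E\les N^{\frac14-\rho-\frac\delta2}$, and $[G,P]f_0$ is the integral of $(G-\tau_yG)\tau_yf_0$ against the kernel of $P$. By H\"older's inequality we gain $N^{-3/4}$ in $L^2\cap L^3$ and $N^{-1/4}$ in $E$. For $K>CN$ we have $[G,P]P_Kf=-P(\widetilde P_KG\cdot P_Kf)$. This is $O(K^{-\frac34-\rho})$ in $L^2\cap L^3$ and $O(K^{-\frac14-\rho})$ in $E$, and both bounds are summable. The fixed time bound is proved in the same way.
\end{proof}

\section{Normal form transform}

Let $u$ be a smooth solution. We split it as $u=a+b$ with $a=P_1u$, and define
$$F=\p_x^{-1}b,\qquad W=e^{iF},\qquad\psi=Wb_+,\qquad\Theta=P_1(u^2),\qquad\Pi=P_+(1-P_1).$$
Note that $|\psi|=|b_+|$, and that $1-\Pi$ has a smooth symbol supported in $(-\infty,2]$. For $N\ge N_0$, let
\begin{gather*}
J_N=(1-2N\p_x^2)^{-1},\qquad a_N=J_Na,\qquad\Phi_N=-2N\p_xa_N,\\
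W_N=e^{i\Phi_N}W,\qquad\Psi_N=e^{i\Phi_N}\psi,\qquad\phi_N=Q_N\Psi_N.
\end{gather*}
Thus $i\Phi_N$ is the multiplier \eqref{kernel} applied to $a$. The kernel of $J_N$ is positive, has integral $1$, and is bounded by $N^{-1/2}$. Since $-2N\p_x^2J_N=1-J_N$, we have $\p_x\Phi_N=a-a_N$. Finally, put
$$\cL_N=\p_t-i\p_x^2+X_N,\qquad X_N=2a_N(\p_x-i\gamma N)+(\p_xa_N).$$
The operator $X_N$ is skew-symmetric. The whole local theory is based on the next identity.

\begin{proposition}\label{normal}
We have $\cL_N\Psi_N=\cN_N$, where
\be\label{NF}
\cN_N=2W_N\,\p_x(1-\Pi)|\psi|^2+i(J_N\Theta)\Psi_N+\Gamma_N\Psi_N+W_N\Lambda.
\ee
Here, with $g=(\gamma\p_x^{-2}+\cK)b$,
\begin{align*}
\Gamma_N&=-a_x-i\big[g+a_N^2+(1-J_N)(\cH a_x+\cK a)\big],\\
\Lambda&=-\p_xg_++\p_x\big[2ab_+-\Pi(2ab+a^2)\big].
\end{align*}
\end{proposition}

\begin{proof}
The functions $F$ and $a_x$ belong to $C^1_tH^\infty_x$, which justifies the calculation. Let $\cT=\p_t-i\p_x^2+2a\p_x$. From \eqref{eq},
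$$F_t+\cH F_{xx}+g+u^2-\Theta=0,\qquad\cT b_+=-\p_xg_+-\p_x\Pi(u^2)+2a\p_xb_+.$$
Since $1-i\cH=2P_-$, the first equation gives
$$\cT W=W(iF_t+F_{xx}+ib^2+2iab)=W\big(2\p_xb_-+i(\Theta-g-a^2)\big).$$
Now $\cT\psi=b_+\cT W+W\cT b_++2Wb\,\p_xb_+$. Moreover,
$$2b_+\p_xb_-+2b\,\p_xb_+=\p_x(b_+^2+2|\psi|^2),\qquad\Pi(b^2)=b_+^2+2\Pi|\psi|^2,$$
because $b_+^2$ has spectrum in $[2,\infty)$. Therefore
\be\label{psi}
(\cT-i\Theta)\psi=2W\p_x(1-\Pi)|\psi|^2-(2a_x+ig+ia^2)\psi+W\Lambda.
\ee
Next we apply $-2N\p_xJ_NP_1$ to \eqref{eq} and find
$$\p_t\Phi_N=2\gamma Na_N-(1-J_N)(\cH a_x+\cK a+\Theta).$$
Together with $\p_x\Phi_N=a-a_N$, this yields the operator identity
$$e^{i\Phi_N}(\cT-i\Theta)e^{-i\Phi_N}=\cL_N-iJ_N\Theta-a_x+i(a_N^2-a^2)+i(1-J_N)(\cH a_x+\cK a).$$
We apply it to $\Psi_N$ and use \eqref{psi}.
\end{proof}

We now state the linear estimates. We say that
$$\cL=\p_t-i\p_x^2+X,\qquad X=2\alpha(\p_x-i\gamma N)+\alpha_x,$$
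is \emph{$(N,A)$-admissible} if $N\geq N_0$, the function $\alpha\in C_tL^2_x$ is real with spectrum in $[-2,2]$, and $\|\alpha\|_{L^\infty}\le A$, $N\|\alpha_{xx}\|_{L^\infty}\le A$. This class is invariant under translations. It contains $\cL_N$ if $\|a\|_{L^\infty_tL^2_x}\le A$. If $P$ is a cutoff at frequency $N$, then $[\alpha,P]$ has norm $O(N^{-1}\|\alpha_x\|_\infty)$ on $L^2_x$ and annihilates the frequencies $\gg N$. Hence
\be\label{XP}
\|[X,P]\|_{L^2_x\to L^2_x}\les\|\alpha_x\|_{\infty}.
\ee
A \emph{free wave} is a solution of $\cL z=0$ with $\|z(0)\|_2\le1$. A \emph{long wave} is a function $e^{-t\gamma\p_x^{-1}}h_0$, where $\|h_0\|_2\le1$ and $h_0$ has spectrum in $[-2,2]$. We write $V^2_N$ and $V^2_{lo}$ for the $V^2$ norms associated with $\cL_N$ and with long waves. The atoms in the second case are called long atoms.

\begin{proposition}\label{linear}
Let $z,z'$ be free waves of one $(N,A)$-admissible operator, let $z''$ be a free wave of an $(M,A)$-admissible operator, and let $h$ be a long wave. Let $P,P',P''$ be positive cutoffs at frequencies $N,N,M$. If $T\le T_0(A)$, then for every interval $I\subset[0,T]$,
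\begin{align}
\|Pz\|_E&\le C_0,\label{str}\\
\|\p_x(Pz\,\overline{P''z''})\|_{L^2}&\les(M+N)^{\frac12},\label{bil}\\
\|Pz\|_{L^2_{ul}}&\les N^{-\frac12},\label{ls}\\
\Big|\int_I\int h\,Pz\,\overline{P'z'}\,dxdt\Big|&\les|I|^{\frac12}N^{-\frac12}.\label{tri}
\end{align}
The implicit constants depend on $A$, but $C_0$ does not.
\end{proposition}

The proof is in the Appendix. For the rest of this section we fix $-\frac14<r<s<\frac14$ and set
$$\delta=\tfrac14-\max(|r|,|s|),\qquad\eps=\min(\tfrac\delta4,s-r),\qquad\tfrac2q=1-\eps,\qquad\theta=\tfrac\delta{30}.$$

Proposition~\ref{linear} extends to $q$-atoms, and hence to $V^2$ functions, with the right sides
\be\label{atoms}
C_0C_q,\qquad(M+N)^{\frac12+\eps},\qquad N^{-\frac12+\eps},\qquad N^{-\frac12+\eps}.
\ee
For \eqref{str} this is because $q\le6$. For \eqref{bil} and \eqref{ls}, we interpolate with the trivial $L^\infty_tL^2_x$ bounds $(M+N)^{3/2}$ and $1$. This gives $L^q_tL^2_x$ bounds, whose $q$-th powers can be summed over the common refinement of the intervals. Finally, the left side of \eqref{tri} is also $O(|I|)$, so it is $O(|I|^{1-1/q}N^{-1/q})$. We sum this over the common refinement by H\"older's inequality.

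We estimate the solution and its linearization together. Suppose that $u$ belongs to a smooth one-parameter family of smooth solutions. A dot denotes the derivative in the parameter. We assume that $\p_x^{-1}\dot u(0)\in H^\infty$. By Duhamel's formula this property persists, and we set $h=\p_x^{-1}\dot a$. Define
\begin{align*}
\mathcal A&=\|u\|_{E^s}+\sup_{N\ge N_0}N^s\|\phi_N\|_{V^2_N},\\
\cD&=\|\dot u\|_{E^r}+\sup_{N\ge N_0}N^r\|\dot\phi_N\|_{V^2_N}+\|h\|_{V^2_{lo}}.
\end{align*}
The derivatives of $\Phi_N$ in $x$ are bounded uniformly in $N$. Thus $\phi_N$, $\cL_N\phi_N$ and their dotted versions decay rapidly in $N$. It follows that $\mathcal A$ and $\cD$ are finite and continuous in $T$.

\emph{In the next three statements we assume that $\mathcal A\le A$ and $T\le T_0(A)$. Implicit constants may depend on $A$.} Each estimate is stated with an exponent $\rho$, and it is asserted in two forms:
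\begin{itemize}
\item as written, for $\rho=s$ and hence for $\rho=r$;
\item for $\rho=r$, with the estimated function replaced by its dotted version and the right side multiplied by $\cD$.
\end{itemize}
Test functions and function spaces are never differentiated.

For $N\ge N_0$, let $\cS_N$ be the closed convex hull in $L^2$ of the functions $G\,\tau_yQ_N\zeta$, where $\zeta$ is a $q$-atom of $\cL_N$, $y\in\R$, and $\|G\|_{L^\infty}+\|G_x\|_{L^\infty}\le1$. For $N<N_0$, let $\cS_N=\{0\}$. Put
$$\|f\|_{Y_N}=\inf\big\{|c|+\|e\|_{L^6}+N^{\frac12}\|e\|_{L^2\cap L^3}:\ f=cw+e,\ w\in\cS_N\big\}.$$
This norm is translation invariant and controls the $L^p$ norms, $2\le p\le6$. Convolution in $x$ with an integrable kernel is bounded on $Y_N$, and so is multiplication by a function $G$ as above. If $\|f_1\|_{Y_N}\le1$ and $\|f_2\|_{Y_M}\le1$, then
\begin{align}
\|f_1f_2\|_{L^2}&\les1,\label{Y1}\\
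\|P_H(f_1\bar f_2)\|_{L^2}&\les H^{-1}M^{\frac12+\eps}&&\text{if }H\les M\sim N,\label{Y2}\\
\|f_1f_2\|_{L^2}&\les N^{-\frac12+\eps}&&\text{if }N\ll M,\label{Y3}\\
\|f_1f_2\|_{L^2}&\les M^{-\frac12+\eps}&&\text{if }N\ll M\text{ and }f_1\in\cS_N.\label{Y4}
\end{align}
Indeed, \eqref{Y1} follows from the $L^4$ bounds. In the other three, a product containing a remainder $e$ is estimated in $L^3\cdot L^6$. The product of the two $w$'s is estimated by \eqref{bil} and \eqref{atoms}. For $N\ll M$ we first discard the factors $G$, and then use that $\tau_yQ_N\zeta\,\overline{\tau_{y'}Q_M\zeta'}$ has frequency $\sim M$.

\begin{lemma}\label{structure}
The functions $\psi$ and $\Psi_N$ are bounded in $E^\rho$. Moreover, uniformly in $N$,
\begin{align*}
\|P_M\psi\|_{Y_M}+\|P_M\Psi_N\|_{Y_M}&\les M^{-\rho},&\|P_M^-\psi\|_{L^2}&\les M^{-\rho-\frac12}\quad(M\ge2),\\
\|P_Mu\|_{L^2_{ul}}&\les M^{-\rho-\frac12+\eps},&\|P_M^+W_N\|_{Y_M}&\les M^{-\rho-1}\quad(M\ge4).
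\end{align*}
\end{lemma}

\begin{proof}
Since $F\in E^{\rho+1}$, the factor $W$ is bounded in $\cM$. Since $\p_x\Phi_N=a-a_N$, the factors $e^{\pm i\Phi_N}$ are bounded in $\cM\cap L^\infty_tW^{1,\infty}_x$. Their dotted versions are $O(\cD)$ in the same spaces, because
$$\dot W=iW\p_x^{-1}\dot b,\qquad\dot\Phi_N=(1-J_N)h.$$
The $E^\rho$ bounds now follow from Lemma~\ref{comm}. For the rest we use, in this order, the identities
\begin{align}
P_M^-\psi&=-[W,P_M^-]b_+,\notag\\
P_M^+\psi&=e^{-i\Phi_M}\big(P_M^+\phi_M+[e^{i\Phi_M},P_M^+]\psi\big)&&(M\ge N_0),\label{id1}\\
P_M\Psi_N&=e^{i\Phi_N}P_M\psi-[e^{i\Phi_N},P_M]\psi,\notag\\
P_M^+u&=\overline W\big(P_M^+\psi+[W,P_M^+]b_+\big)&&(M\ge4),\label{id2}\\
\p_xP_M^+W_N&=iP_M^+\Psi_N-i[W_N,P_M^+](b_-+a-a_N)&&(M\ge4).\notag
\end{align}
By Lemma~\ref{comm}, every commutator can be placed in the remainder $e$. The function $P_M^+\phi_M=P_M^+Q_M\phi_M$ belongs to $CM^{-\rho}\cS_M$, and its $L^2_{ul}$ norm is bounded by \eqref{ls} and \eqref{atoms}. For $M<N_0$ the $E^\rho$ bounds suffice. The dotted estimates follow by differentiating the five identities.
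\end{proof}

We will often sum a family of terms indexed by a fixed number of dyadic parameters, the largest of which is $L$. For $0<\vartheta\le1$, taking a geometric mean gives
\be\label{sum}
\sum\min(L^{-\delta},\vartheta L^{10})\les\vartheta^\theta.
\ee
We also note that $P_1(b_\pm^2)=0$. Hence
\be\label{Theta}
\Theta=\Theta_0+2\sum_MP_1\big(P_M\psi\,\overline{\widetilde P_M\psi}\big),\qquad\Theta_0=P_1(a^2+2aP_{\le4}b),
\ee
and $\Theta_0$ is bounded in $L^\infty_t(L^1_x\cap L^\infty_x)$. The next two propositions bound the nonlinear terms at high and at low frequency.

\begin{proposition}\label{high}
If $\zeta$ is a $2$-atom of $\cL_N$, then
$$\Big|\iint\cN_N\,\overline{Q_N\zeta}\,dxdt\Big|\les T^\theta N^{-\rho}.$$
\end{proposition}

\begin{proof}
Let $Z=Q_N\zeta\in\cS_N$. The argument uses only the bounds of Lemma~\ref{structure} and its proof for each factor separately. By the Leibniz rule, it therefore proves the dotted estimate as well.

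In the bracket that defines $\Lambda$ we may replace $b$ by $P_{\le4}b$. Also $g\in L^\infty_tB^{\rho+2}$. By Bernstein's inequality, $\Gamma_N$ is bounded in $E^{\rho+1}\subset\cM$ and $\Lambda$ is bounded in $E^\rho$. By Lemma~\ref{comm}, the last two terms of \eqref{NF} contribute $O(TN^{-\rho})$.

We decompose the contribution of the first term into the pieces
$$\mathcal I=\iint G\,\bar Z\ \p_x(1-\Pi)P_H(f_1\bar f_2)\,dxdt,$$
where $G=P_K^+W_N$, $f_1=P_{M_1}\psi$ and $f_2=P_{M_2}\psi$. The spectrum of $Z$ lies in $[N/16,16N]$, and the symbol of $1-\Pi$ is supported in $(-\infty,2]$. Hence only positive frequencies of $W_N$ occur, and
$$K\sim\max(N,H).$$
The kernel of $\p_x(1-\Pi)P_H$ has $L^1$ norm $O(H)$. Let $L\sim\max(K,M_1,M_2)$ be the largest parameter. The $L^\infty_tL^2_x$ bounds and Bernstein's inequality give $|\mathcal I|\les N^{-\rho}TL^{10}$. By \eqref{sum}, it is enough to prove the smoothing estimate
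\be\label{piece}
|\mathcal I|\les N^{-\rho}L^{-2\delta+2\eps}.
\ee
Recall that $\frac12-2|\rho|\ge2\delta$. There are three cases.

Case 1) $\max(M_1,M_2)\gg K$. Then $M_1\sim M_2\sim L$. By \eqref{Y3} and \eqref{Y4},
\begin{align*}
|\mathcal I|&\les H\sup_y\|G\,\tau_yf_1\|_{L^2}\|Z\,\tau_yf_2\|_{L^2}\\
&\les K\cdot K^{-\frac32-\rho+\eps}L^{-\frac12-2\rho+\eps}\les K^{-\frac12-\rho}L^{-2\delta+2\eps}.
\end{align*}
This suffices, since $K\gtrsim N$.

Case 2) $M_1,M_2\les K\sim N$. By \eqref{Y2} and \eqref{Y1},
$$|\mathcal I|\les H\|\widetilde P_H(G\bar Z)\|_{L^2}\|f_1f_2\|_{L^2}\les N^{-\frac12-\rho+\eps}(M_1M_2)^{-\rho}\les N^{-\rho-2\delta+\eps}.$$

Case 3) $M_1,M_2\les K$ and $K\gg N$. Then $H\sim K\sim\max(M_1,M_2)$. We have $\|P_H(f_1\bar f_2)\|_{L^2}\les K^{-\rho}$, by \eqref{Y2} if $M_1\sim M_2$ and by \eqref{Y3} otherwise. By \eqref{Y4},
$$|\mathcal I|\les K\|GZ\|_{L^2}K^{-\rho}\les K^{-\frac12-2\rho+\eps}.$$
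This is $O(N^{-\rho}K^{-2\delta+\eps})$ for either sign of $\rho$, and \eqref{piece} is proved.

It remains to treat $(J_N\Theta)\Psi_N$. Only the frequencies $\sim N$ of $\Psi_N$ contribute. We use \eqref{Theta}. The term $\Theta_0$ gives $O(TN^{-\rho})$. If $M\les N$, the bound $\|J_N\|_{L^1_x\to L^\infty_x}\le N^{-1/2}$ shows that the $M$-th term gives $O(N^{-\frac12-\rho}M^{-2\rho})$. If $M\gg N$, we pair the factors as in Case 1 and use \eqref{Y1} and \eqref{Y4}, which gives $O(N^{-\rho}M^{-\frac12-2\rho+\eps})$. In both cases \eqref{piece} holds with $L=\max(M,N)$. So does the bound $N^{-\rho}TL^{10}$, and we conclude by \eqref{sum}.
\end{proof}

\begin{proposition}\label{low}
For every $K$ and every long $q$-atom $\eta$,
\begin{align}
\|P_K(u(t)-e^{-it\omega(D)}u(0))\|_{L^\infty_tL^2_x}&\les T^\theta K^4,\label{low1}\\
\Big|\iint\Theta\,\eta\,dxdt\Big|&\les(T\|\eta\|_{L^\infty})^\theta.\label{low2}
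\end{align}
\end{proposition}

\begin{proof}
For \eqref{low1}, it is enough by duality to bound
$$\sum_{M_1,M_2}\iint|\varphi\,P_{M_1}u\,P_{M_2}u|\,dxdt,\qquad\varphi=\p_xP_Ke^{-it\omega(D)}\varphi_0,\quad\|\varphi_0\|_2=1.$$
The derivative cancels the singularity of $\omega$, so $\varphi$ and $\varphi_t$ are $O(K^4)$ in $L^\infty_tH^1_x$. Hence $\sum_j\|\varphi\|^2_{L^\infty([0,T]\times[j,j+1])}\les K^8$. We put the factor with the larger frequency $L$ in $L^2_{ul}$, and the other one in $L^2$. Each term is then $\les K^4L^{-\frac12+\eps}(M_1M_2)^{-\rho}\les K^4L^{-\delta}$. It is also $O(K^4TL^{10})$, and \eqref{sum} applies.

For \eqref{low2} we use \eqref{Theta} and put $\vartheta=T\|\eta\|_{L^\infty}\leq 1$. The term $\Theta_0$ gives $O(\vartheta)$, and the $M$-th term gives $O(\vartheta M^{1/2})$. It remains to bound the $M$-th term by $M^{-\delta}$ when $M\ge N_0$. The products of frequencies of opposite sign are annihilated by $P_1$. The product of the two negative parts is $O(M^{-1-2\rho})$ in $L^1$. For the positive parts we use \eqref{id1} and its analogue for $\widetilde P_M^+$. The phases cancel, and Lemma~\ref{comm} gives
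$$P_M^+\psi\,\overline{\widetilde P_M^+\psi}=P_M^+\phi_M\,\overline{\widetilde P_M^+\phi_M}+O_{L^1}(M^{-\frac12-2\rho}).$$
By \eqref{tri} and \eqref{atoms}, the main term contributes $O(M^{-\frac12-2\rho+\eps})$, as required. The dotted estimates follow by the Leibniz rule, applied after the phases have been cancelled.
\end{proof}

We can now close the local estimates.

\begin{proposition}\label{local}
Let $-\frac14<r<s<\frac14$ and $R\geq1$. There are $T_1>0$ and $C\geq1$, depending only on $r,s,R$, with the following property. If $u$ is a smooth solution on $[0,T]$, $T\le T_1$, and $\|u(0)\|_{B^s}\le R$, then
\begin{gather}
\|u\|_{E^s}+\sup_MM^{\frac14}\|P_Mu\|_{L^2_{ul}}\le C,\label{loc1}\\
\|1_{|D|\le\mu}\,\p_x^{-1}(u(t)-e^{-it\omega(D)}u(0))\|_{L^\infty_tL^2_x}\le C\mu^\theta\qquad(0<\mu\le1),\label{loc2}\\
\|\dot u\|_{E^r}+\|\p_x^{-1}\dot u\|_{L^\infty_tB^{r+1}}\le C\|\p_x^{-1}\dot u(0)\|_{B^{r+1}}.\label{loc3}
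\end{gather}
\end{proposition}

\begin{proof}
Suppose that $\mathcal A\le A$ and $T\le T_0(A)$. By Proposition~\ref{normal},
\be\label{phi}
\cL_N\phi_N=Q_N\cN_N+[X_N,Q_N]\Psi_N.
\ee
The commutator sees only the frequencies $\sim N$ of $\Psi_N$. By \eqref{XP}, it is $O(N^{-s})$ in $L^\infty_tL^2_x$. The fixed time bound of Lemma~\ref{comm} gives $N^s\|\phi_N(0)\|_2\le C(R)$. Thus \eqref{dual} and Proposition~\ref{high} imply
$$N^s\|\phi_N\|_{V^2_N}\le C(R)+C(A)T^\theta.$$
Since $u$ is real, \eqref{id1}, \eqref{id2}, \eqref{str} and Lemma~\ref{comm} give
$$M^s\|P_Mu\|_E\le C_1M^s\|\phi_M\|_{V^2_M}+C(A)M^{-\delta/2}\qquad(M\ge N_0),$$
with $C_1$ independent of $A$. On the other hand, \eqref{low1} and Bernstein's inequality give
$$M^s\|P_Mu\|_E\le C_1(1+T^{\frac16}M^{\frac13})\big(R+C(A)T^\theta M^5\big).$$
We use the first of these bounds for $M>M_*(A)$ and the second for $M\le M_*(A)$, with $M_*(A)$ large. For $T$ small depending on $A$, we obtain $\mathcal A\le C_2(R)$ with $C_2$ independent of $A$. We may assume that $C_2(R)$ also bounds the limit of $\mathcal A$ as $T\to0$. A continuity argument with $A=2C_2(R)$ shows that $\mathcal A\le A$ for $T\le T_1$. With Lemma~\ref{structure}, this proves \eqref{loc1}.

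The function in \eqref{loc2} equals $-1_{|D|\le\mu}\int_0^te^{-i(t-t')\omega(D)}\Theta\,dt'$. Let $\|\eta_0\|_2=1$, with spectrum in $[-\mu,\mu]$. Then $e^{-it\omega(D)}\eta_0$ is bounded in $V^2_{lo}$, because $\omega(\xi)+\gamma/\xi$ is bounded on $[-2,2]$. So it is a sum of long $q$-atoms with spectrum in $[-\mu,\mu]$. These atoms are $O(\mu^{1/2})$ in $L^\infty$, and \eqref{low2} gives \eqref{loc2}.

For \eqref{loc3}, let $d=\|\p_x^{-1}\dot u(0)\|_{B^{r+1}}$. In the Duhamel sense,
$$h_t+\gamma\p_x^{-1}h=-\cH h_{xx}-\cK h_x-\dot\Theta.$$
By \eqref{dual} and the dotted form of \eqref{low2}, $\|h\|_{V^2_{lo}}\les d+T^\theta\cD$. Differentiating \eqref{phi}, we get
$$\cL_N\dot\phi_N=-2\dot a_N(\p_x-i\gamma N)\phi_N+Q_N\dot\cN_N+O_{L^\infty_tL^2_x}(N^{-r}\cD).$$
The error consists of $(\p_x\dot a_N)\phi_N$, $[\dot X_N,Q_N]\Psi_N$ and $[X_N,Q_N]\dot\Psi_N$. Since $\dot a_N=\p_xJ_Nh$, we have $\|\dot a_N\|_{V^2_{lo}}\le N^{-1/2}\|h\|_{V^2_{lo}}$. By \eqref{tri} and \eqref{atoms}, the first term, tested against a $2$-atom, is bounded by
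$$N^{-\frac12+\eps}\cdot N^{-\frac12}\|h\|_{V^2_{lo}}\cdot N^{1-s}\le N^{-r}\|h\|_{V^2_{lo}}.$$
Also $\|\dot\phi_N(0)\|_2\les N^{-r}d$ by Lemma~\ref{comm}. Hence $N^r\|\dot\phi_N\|_{V^2_N}\les d+T^\theta\cD$.

Finally we differentiate \eqref{id1} and \eqref{id2}. When the dot falls on a gauge factor in front of $P_M^+\phi_M$, we use $\|P_M^+\phi_M\|_E\les M^{-s}$. Together with the dotted form of \eqref{low1}, this gives
$$M^r\|P_M\dot u\|_E\les\min\big(d+(T^\theta+M^{-\eps})\cD,\ M^6(d+T^\theta\cD)\big).$$
Splitting at a large frequency and decreasing $T_1$, we obtain $\cD\le Cd+\frac12\cD$. This proves \eqref{loc3}.
\end{proof}

\section{Global bounds}

The following proposition replaces the $L^2$ conservation law when $s<0$.

\begin{proposition}\label{global}
Let $-\frac14<s<0$ and $T_*>0$. Every smooth solution on $[0,T]$, $T\le T_*$, satisfies $\sup_t\|u(t)\|_{B^s}\le C(s,T_*,\|f\|_{H^s})$.
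\end{proposition}

We first recall the conserved quantity of the Benjamin--Ono equation from \cite[Section 4]{klv}; see \cite[Lemma 3.1]{cflop} for a summary with our sign of the potential. Given $R_1$, there is $\kappa_0\ge1$ such that the following holds for $\kappa\ge\kappa_0$ and real $v\in H^\infty$ with $\|v\|_{B^s}\le R_1$. The equation
\be\label{m}
(D+\kappa)m+P_+\big(v(1+m)\big)=0
\ee
has a unique solution $m\in P_+H^\infty$. The functional $\beta_\kappa(v)=-\int vm\,dx$ is real and differentiable. With $w=|1+m|^2-1$, it satisfies
\be\label{beta}
d\beta_\kappa(v)[\varphi]=-\int w\varphi\,dx,\qquad\int w\,\big(\cH v_{xx}+\p_x(v^2)\big)\,dx=0.
\ee

Let $\|\varphi\|_\pm=\|(|D|+\kappa)^{\pm1/2}\varphi\|_2$. We have $|\int v|\varphi|^2|\les\|v\|_{H^{-1/4}}\|\varphi\|^2_{H^{3/8}}\les\kappa^{-1/4}\|\varphi\|_+^2$. After increasing $\kappa_0$, it follows that $\beta_\kappa(v)\sim\|v\|_-^2\sim\|m\|_+^2$. Since $-\frac12<s<0$, this implies
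\be\label{equiv}
\mathcal B(v):=\sup_{\kappa\ge\kappa_0}\kappa^{1+2s}\beta_\kappa(v)\sim\|v\|_{B^s}^2.
\ee
Since $\|m\|_2\le\kappa^{-1/2}\|m\|_+\les\kappa^{-1-s}$, it also implies
\be\label{mbound}
\|v\|_-^2+\|m\|_+^2+\|m\|_2+\|P_{\le2}w\|_2\les\kappa^{-1-2s}.
\ee

\begin{proof}[Proof of Proposition~\ref{global}]
Let $T_1,C,\theta$ be given by Proposition~\ref{local} with $R=1$ and some $r<s$, and take $R_1=2C$. We rescale by \eqref{scaling} with $\lambda$ large, and keep the same notation. Then
$$\|u(0)\|_{H^s}\le\lambda^{-\frac12-s}\|f\|_{H^s},\qquad|\gamma|+\xi^2|k(\xi)|\le2\lambda^{-3}.$$
Let $\mu=\lambda^{\theta-2}$ and $\pi=1_{|D|\le\mu}$, and put
$$\mathcal E(u)=\|\pi u\|_2^2+\mathcal B((1-\pi)u)\sim\|u\|^2_{B^s}.$$
We claim that, if $\|u(0)\|_{B^s}\le1$, then
\be\label{step}
|\mathcal E(u(t))-\mathcal E(u(0))|\les\lambda^{-2-\theta/2}\qquad(0\le t\le T_1).
\ee
The rescaled interval is covered by $1+\lambda^2T_*/T_1$ such steps. For $\lambda$ large in terms of $T_*$ and $\|f\|_{H^s}$, induction then shows that $\|u(t)\|_{B^s}\le1$ throughout. Undoing the scaling proves the proposition.

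To prove \eqref{step}, let $\ell=e^{-it\omega(D)}\pi u(0)$ and $v=u-\ell$. Then $\|\ell\|_\infty\les\mu^{1/2}$, $\|\ell_x\|_\infty\les\mu^{3/2}$, and
$$v_t+\cH v_{xx}+\p_x(v^2)=-\p_x(2\ell v+\ell^2)-G,\qquad G=\gamma\p_x^{-1}v+\cK v_x.$$
Here $G\in C_tH^\infty_x$. We use \eqref{loc2} for $|\xi|\le\mu$ and \eqref{loc1} for $|\xi|>\mu$ to obtain
\be\label{G}
\|\pi v\|_2\les\mu^{1+\theta},\qquad\|\widehat G\|_{L^1_\xi}\les\lambda^{-3}\mu^{-1/2}.
\ee
By \eqref{beta},
$$\frac d{dt}\beta_\kappa(v)=\int w\,\p_x(\ell^2)\,dx-2\int\ell\,vw_x\,dx+\int wG\,dx.$$
The first integral is $O(\mu^{3/2}\kappa^{-1-2s})$ by \eqref{mbound}.

For the second, let $n=P_-(v(1+m))$. By \eqref{m}, $v(1+m)=n-(D+\kappa)m$. Therefore
$$vw_x=2\Re\big(v(1+m)\bar m_x\big)=2\Re(n\bar m_x)-\kappa\p_x|m|^2.$$
Both $n$ and $\bar m_x$ have negative frequencies, so only their frequencies in $[-\mu,0]$ interact with $\ell$. Also $\|\pi n\|_2\les\|v\|_{H^{-1/2}}(1+\|m\|_{H^{1/2}})\les1$. The second integral is thus
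$$\les\mu\|\ell\|_\infty\|m\|_2+\kappa\|\ell_x\|_\infty\|m\|_2^2\les\mu^{3/2}\kappa^{-1-2s}.$$

For the third, \eqref{m} gives
$$w=-(|D|+\kappa)^{-1}v-2\Re\,(D+\kappa)^{-1}P_+(vm)+|m|^2.$$
The first term is orthogonal to $G$, since the multiplier $v\mapsto G$ has an odd symbol. The other two contribute
$$\les\|v\|_-\big\|m\,(|D|+\kappa)^{-1}G_-\big\|_++\|G\|_\infty\|m\|_2^2\les\|\widehat G\|_{L^1_\xi}\,\kappa^{-1-2s}.$$

Finally, $v(0)=(1-\pi)u(0)$, while $(1-\pi)u(t)=v(t)-\pi v(t)$. By \eqref{beta}, \eqref{mbound} and \eqref{G}, removing $\pi v$ changes $\beta_\kappa(v)$ by $O(\mu^{1+\theta}\kappa^{-1-2s})$. Moreover $\pi u=\ell+\pi v$, and $\|\ell\|_2$ is constant. The left side of \eqref{step} is therefore
$$\les\mu^{3/2}+\mu^{1+\theta}+\lambda^{-3}\mu^{-1/2}\les\lambda^{-2-\theta/2},$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $s>-\frac14$, $T_*>0$, and a ball in $H^s$ centered at the origin. We consider smooth solutions with data in this ball, on $[0,T]$ with $T\le T_*$. Constants may depend on the ball and on $T_*$.

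Let $\sigma=\min(s,-\frac18)$. The solutions are bounded in $B^\sigma$, by $L^2$ conservation if $s\ge0$ and by Proposition~\ref{global} otherwise. Choose $r\in(-\frac14,\sigma)$, with $r+1\le s$ if $s>\frac34$. Iterating \eqref{loc3} with the exponents $(r,\sigma)$, we get
\be\label{lip}
\|\p_x^{-1}\dot u\|_{L^\infty_tB^{r+1}}\les\|\p_x^{-1}\dot u(0)\|_{B^{r+1}}.
\ee

We claim that for some $s'>s$,
\be\label{tame}
\|u\|_{L^\infty_tB^{s'}}\les\|f\|_{H^{s'}}.
\ee
For the family of translates of $u$ we have $\dot u=u_x$. So \eqref{lip} gives \eqref{tame} with the exponent $r+1>\frac34$, which proves the claim for $s\le\frac34$. If $s>\frac34$, it shows that $u$ is bounded in $B^{2/9}$. We can then iterate \eqref{loc3} with the exponents $(\frac15,\frac29)$ and $\dot u=u_x$. Since $E^{1/5}\subset L^6_tL^\infty_x$, we obtain
$$\|u\|_{L^\infty_tB^{6/5}}+\|u_x\|_{L^1_tL^\infty_x}\les\|f\|_{H^{6/5}}.$$
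This proves the claim for $s<\frac65$. For $s\ge\frac65$, the last bound and \eqref{energy} give \eqref{tame} for every integer $s'\geq2$. In particular, smooth solutions are global.

We conclude with the approximation argument of Bona and Smith \cite{bs}, using frequency envelopes as in \cite{tao}. For $f$ in the ball, let $u^K$ be the smooth solution with data $P_{\le K}f$. Put $d_1=u^1$ and $d_K=u^K-u^{K/2}$. For $K\ge2$, we integrate \eqref{lip} along the segment joining the two data and find
$$\|d_K\|_{L^\infty_tB^r}\les K^r\|P_Kf\|_2.$$
Let $\nu=\frac12\min(s-r,s'-s)$ and $c_K=\sum_M\min(\frac KM,\frac MK)^\nu M^s\|P_Mf\|_2$. The last bound and \eqref{tame} give, for all $K$ and $N$,
$$N^s\|P_Nd_K\|_{L^\infty_tL^2_x}\les\min\big(\tfrac KN,\tfrac NK\big)^\nu c_K.$$
By Schur's test, $\sum_Kd_K$ converges in $C([0,T_*];H^s)$ to a limit $u$, and
$$\|u\|_{L^\infty_tH^s}\les\|f\|_{H^s},\qquad\|u-u^K\|_{L^\infty_tH^s}^2\les\sum_{M>K}c_M^2.$$
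The last sum tends to zero uniformly for $f$ in a compact subset of $H^s$. Each map $f\mapsto u^K$ is continuous by the smooth theory, so $f\mapsto u$ is continuous. For $f\in H^\infty$, the limit is the smooth solution, by \eqref{lip}. The extension is unique by density.

Finally, the $L^2_{ul}$ bound in \eqref{loc1} holds uniformly in $K$. Hence $u^K\to u$ in $L^2_{loc}$, and we can pass to the limit in the differentiated equation.
\end{proof}

\section{Appendix}

Here we prove Proposition~\ref{linear}. Since $X$ is skew-symmetric with smooth bounded coefficients, the energy method gives a unitary propagator $\cU(t,t_0)$ which preserves the Schwartz class. By density we may assume that all free waves are Schwartz functions.

\begin{proof}[Proof of \eqref{str}]
We use the wave packet method, as in \cite{kt}. Constants in this proof do not depend on $A$. By the $TT^*$ argument, it suffices to prove
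\be\label{disp}
\|P\,\cU(t,t_0)P^*\|_{L^1_x\to L^\infty_x}\les l^{-1},\qquad l=|t-t_0|^{1/2}.
\ee
If $l\le N^{-1}$, this follows from Bernstein's inequality. Let $l>N^{-1}$. Fix a Schwartz function $\varphi$ with $\varphi(0)=1$ and spectrum in $[-1,1]$. The kernel
$$\frac1{2\pi}\int_{|\eta|\le65N}e^{i\eta x}\varphi(x/l)\,d\eta$$
has Fourier transform $1$ on $[-64N,64N]$. Also $P$ and $P^*$ are bounded on $L^1_x$ and $L^\infty_x$. It is therefore enough to show that
\be\label{packets}
\int_{|\eta|\le65N}|z_\eta(t,x)|\,d\eta\les l^{-1},
\ee
where $\cL z_\eta=0$, $z_\eta(t_0,x)=e^{i\eta(x-x_0)}\varphi((x-x_0)/l)$, and $x_0$ is arbitrary.

Let $(y,\xi)$ solve
$$y'=2\xi+2\alpha(t,y),\qquad\xi'=-2\alpha_x(t,y)(\xi-\gamma N),\qquad(y,\xi)(t_0)=(x_0,\eta).$$
For $T\le T_0(A)$ we have $|\xi|\les N$. The coefficients $\alpha_x$ and $\alpha_{xx}(\xi-\gamma N)$ of the linearized system are then $O(A)$. Hence $\p_\eta y(t)=2(t-t_0)(1+O(AT))$, and $|\p_\eta y(t)|\ge l^2$.

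For $t'$ between $t_0$ and $t$, write
$$z_\eta(t',x)=e^{i\vartheta(t')+i\xi(t')(x-y(t'))}\,v(S,Y),\qquad S=\frac{t'-t_0}{l^2},\quad Y=\frac{x-y(t')}l.$$
For a suitable real $\vartheta$, direct substitution gives
$$v_S-iv_{YY}+2c_1v_Y+(\p_Yc_1)v+ic_2v=0,\qquad v(0)=\varphi,$$
where
\begin{align*}
c_1&=l\,[\alpha(y+lY)-\alpha(y)],\\
c_2&=2l^2(\xi-\gamma N)[\alpha(y+lY)-\alpha(y)-lY\alpha_x(y)].
\end{align*}
The functions $c_1$, $c_2$, $\p_Yc_2$ vanish at $Y=0$. By admissibility and Bernstein's inequality, for $T\le T_0(A)$ we have $|\p_Y^jc_1|\le1$ for $1\le j\le5$, and $|\p_Y^jc_2|\le1$ for $2\le j\le5$.

The equation for $v$ conserves the $L^2$ norm. Its commutator with $Y^j\p_Y^n$, $j+n\le3$, is a combination of operators of the same family with bounded coefficients. By Gronwall's inequality, $\sum_{j+n\le3}\|Y^j\p_Y^nv\|_2\les1$ for $|S|\le1$. Thus $|z_\eta(t,x)|\les\la(x-y(t))/l\ra^{-2}$. The change of variable $\eta\mapsto y(t)$ gives \eqref{packets}.
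\end{proof}

In the remaining proofs, let $v_1=Pz$, $\varrho_1=|v_1|^2$ and $j_1=\Im(\bar v_1\p_xv_1)$. By \eqref{XP}, $\cL v_1$ is bounded in $L^2_x$, and it has frequency $O(N)$. A direct calculation gives
\be\label{cons}
\begin{aligned}
\p_t\varrho_1+\p_x(2j_1+2\alpha\varrho_1)&=O_{L^1_x}(1),\\
\p_tj_1+\p_x\big(2|\p_xv_1|^2-\tfrac12\p_x^2\varrho_1+2\alpha j_1\big)&=O_{L^1_x}(N).
\end{aligned}
\ee
The last error includes the term $2\alpha_x(\gamma N\varrho_1-j_1)$.

\begin{proof}[Proof of \eqref{bil}]
We use the bilinear virial identity of Planchon and Vega \cite{pv}. Define $v_2,\varrho_2,j_2$ from $P''z''$ in the same way, and let $\tilde\alpha$ be the coefficient of its equation. The functional
$$\mathcal V=\iint_{x>y}\big(j_1(x)\varrho_2(y)-\varrho_1(x)j_2(y)\big)\,dxdy$$
is $O(M+N)$. Put $\Xi=v_1\bar v_2$. Then $j_1\varrho_2-\varrho_1j_2=\Im(\bar\Xi\,\Xi_x)$, and
$$2|\Xi_x|^2=2|\p_xv_1|^2\varrho_2+2\varrho_1|\p_xv_2|^2+\p_x\varrho_1\p_x\varrho_2-4j_1j_2.$$
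Therefore \eqref{cons} gives
$$\mathcal V'=2\int|\Xi_x|^2dx+2\int(\alpha-\tilde\alpha)\Im(\bar\Xi\,\Xi_x)\,dx+O(M+N).$$
By Bernstein's inequality, $\|\Xi\|_2^2\les N$. Hence $\mathcal V'\ge\|\Xi_x\|_2^2-O(M+N)$, and we integrate in time.
\end{proof}

\begin{proof}[Proof of \eqref{ls}, and of \eqref{tri} for $\gamma<0$]
Let $h$ be real, with spectrum in $[-2,2]$ and $\|h(t)\|_2\le1$. Suppose that $\varpi(t,x)=\int_{-\infty}^xh^2\,dy$ is nondecreasing in $t$. By \eqref{cons},
$$\frac d{dt}\int\varpi\varrho_1\,dx\ge2\int h^2j_1\,dx-O(1)=2\Im\int\overline{hv_1}\,\p_x(hv_1)\,dx-O(1).$$
The function $hv_1$ has positive frequency $\sim N$. Hence
\be\label{hv}
\|hv_1\|_{L^2}\les N^{-1/2}.
\ee
Taking $h$ independent of $t$, with $|h|\gtrsim1$ on $[j,j+1]$, we obtain \eqref{ls} for every $\gamma$.

Now let $\gamma<0$ and let $h$ be a long wave. We may assume that $h$ is real and that $\widehat h_0\in C_c^\infty(\R\setminus\{0\})$. Then $\varpi_t=-\gamma(\p_x^{-1}h)^2\ge0$. So \eqref{tri} follows from \eqref{hv} and the Cauchy--Schwarz inequality.
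\end{proof}

\begin{proof}[Proof of \eqref{tri} for $\gamma>0$]
In this case we differentiate by parts, following \cite{et}. The part of $h$ with frequencies $|\mu|\le\mu_0:=(N|I|)^{-1}$ is $O(\mu_0^{1/2})$ in $L^\infty$. It contributes $O(|I|^{1/2}N^{-1/2})$.

Let $p,p'$ be the profiles of $P,P'$, and put $n_\mu(\xi)=p(\xi/N)\overline{p'((\xi+\mu)/N)}$. The rest of the integral is $\int_I\la\mathcal Gz,z'\ra\,dt$, where
$$\mathcal G(t)=\frac1{2\pi}\int_{\mu_0<|\mu|\le2}\widehat h_0(\mu)\,e^{it\gamma/\mu}\,e^{i\mu x}\,n_\mu(D)\,d\mu.$$
Define $\widetilde{\mathcal G}$ in the same way, with $n_\mu$ replaced by $n_\mu/(i\Omega)$ and $\Omega$ as in \eqref{Omega}. Then $\p_t\widetilde{\mathcal G}+[\widetilde{\mathcal G},i\p_x^2]=\mathcal G$. Since $X$ is skew-symmetric,
\be\label{dbp}
\la\mathcal Gz,z'\ra=\frac d{dt}\la\widetilde{\mathcal G}z,z'\ra-\la[X,\widetilde{\mathcal G}]z,z'\ra.
\ee
Because $\gamma>0$, we have $|\Omega|\sim N|\mu|+\gamma/|\mu|$ on the support of $n_\mu$. Also $\p_\xi\Omega=2\mu$. It follows that $(N|\mu|+\gamma/|\mu|)\,n_\mu/\Omega$ is the symbol of a cutoff at frequency $N$, uniformly in $\mu$ and $\gamma$. Using \eqref{XP} and $[X,e^{i\mu x}]=2i\mu\alpha e^{i\mu x}$, we obtain
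$$\|\widetilde{\mathcal G}\|_{L^2_x\to L^2_x}+\|[X,\widetilde{\mathcal G}]\|_{L^2_x\to L^2_x}\les\int_{|\mu|>\mu_0}\frac{|\mu|\,|\widehat h_0(\mu)|}{N\mu^2+\gamma}\,d\mu\les\frac{1}{N\mu_0^{1/2}}=\frac{|I|^{1/2}}{N^{1/2}}.$$
Integrating \eqref{dbp} over $I$ completes the proof.
\end{proof}

\end{document}
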